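\documentclass[conference,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tv}[1]{\left\|#1\right\|}

\begin{document}
\title{Cascade Channel Synthesis with Leakage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study channel synthesis along a cascade with common randomness, when an eavesdropper who reads every message may learn about the actions at rate $L$. The rate region was known for $L=0$. We determine it, for any number of nodes, whenever at most one link has rate below $L$, and we prove an exponential strong converse. This range is sharp for our formula: for all positive link rates outside it, the formula fails for some target distribution. We also find the region when the first link is hidden from the eavesdropper, closing a gap left by Satpathy and Cuff. The problem with no eavesdropper remains open. For it we give an inner bound of Zhang--Berger type, and show that no fixed multi-letter extension of this bound is tight.
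\end{abstract}

\section{Introduction}

Wyner's common information \cite{Wyner} measures dependence by the cost of producing it. Channel synthesis, or strong coordination \cite{coord}, turns this into a communication problem. One node observes an iid sequence, another must output a correlated sequence, and the pair must be nearly iid in total variation. For two nodes, the tradeoff between communication and common randomness is known \cite{DCS,Bennett}.

For a cascade, what is known depends on secrecy. Satpathy and Cuff \cite{SC13,SC16} found the region when the messages must be asymptotically independent of the actions. They also bounded the regions obtained by hiding one link from the eavesdropper \cite[Section III]{SC16}. Without secrecy there are inner and outer bounds \cite{BK,VKB}. These meet when common randomness is plentiful, when intermediate messages are required to be deterministic, and when the actions form a Markov chain and common randomness is absent.

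This work connects the two ends by a leakage rate $L$. Theorem \ref{main} extends the main theorem of \cite{SC13} from $L=0$ to every $L$ up to the second smallest link rate. It also gives an exponential strong converse. Such a converse is known for Wyner's problem \cite[Section 4.3]{YT}, but we know of none for the cascade, even at $L=0$. Theorem \ref{hidden} shows that the inner bound of \cite[Theorem 2]{SC16} is tight.

One would like a single-letter region for every $L$. We do not obtain one, but we refute two natural candidates. Theorem \ref{sharp} shows that the formula of Theorem \ref{main} is too large just beyond the stated range. Theorem \ref{zb} shows that a region of Zhang--Berger type \cite{ZB} is too small. Related failures were recently found for Marton's inner bound \cite{HLL} and, with computer assistance, for two-description coding \cite{ZB26}. Those results concern different problems. Our example is checked by hand, defeats any prescribed number of letters, and has an unbounded ratio.

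The problem is defined in Section II and the main results are stated in Section III. Sections IV--VI prove them, and Section VII treats weaker eavesdroppers.

\section{Preliminaries and Problem Definition}

\subsection{Notation}

All alphabets are finite and logarithms are binary. We write $h$ for binary entropy, $\tv{\cdot}$ for total variation distance, $Q^n$ for a product distribution and $[n]=\{1,\dots,n\}$. Wyner's common information is $C(A;B)=\min_{A-V-B}I(A,B;V)$. The alphabet of $V$ can be bounded \cite{Wyner}, so $C$ is lower semicontinuous in the law of $(A,B)$.

We use two standard facts. If two laws of $(A,B)$ are within distance $\eta\le1/2$, then
\begin{equation}|H(A|B)-H'(A|B)|\le h(\eta)+\eta\log|\mathcal A|.\label{cont}\end{equation}
To see this, couple the laws optimally and condition on whether the samples agree. Next, if $A-G-B$ holds under $P$, the chain rule for divergence gives
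\begin{equation}I_{\bar P}(A;B|G)\le D(\bar P\|P)\quad\text{for every }\bar P.\label{markov}\end{equation}

\subsection{Problem-Specific Definitions}

The nodes are numbered $0,\dots,m$ with $m\ge2$, and link $i$ runs from node $i-1$ to node $i$. The target is the law $Q$ of the actions $S=(S_0,\dots,S_m)\in\s$. For $m=2$ we write $S=(X,Y,Z)$. Nature gives node 0 the sequence $S_0^n\sim Q_{S_0}^n$. All nodes share a uniform $K$ independent of $S_0^n$, and have unlimited local randomness.

\begin{definition}
A \emph{code} of length $n$ and rates $R=(R_0,\dots,R_m)$ has a key $K$ with at most $2^{nR_0}$ values and messages $J=(J_1,\dots,J_m)$, where $J_i$ has at most $2^{nR_i}$ values. It induces a law
\[P=P(k)\,Q_{S_0}^n(s_0^n)\,P(j_1|s_0^n,k)\prod_{i=1}^{m-1}P(s_i^n,j_{i+1}|j_i,k)\;P(s_m^n|j_m,k).\]
\end{definition}

\begin{definition}
The \emph{error at leakage $L\ge0$} is $\Delta_L=\min_\Pi\tv{P_{S^nJ}-\Pi}$. The minimum is over laws $\Pi$ with $\Pi_{S^n}=Q^n$ such that, for some distribution $\mu$,
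\begin{equation}\Pi(j|s^n)\le2^{nL}\mu(j)\quad\text{for all }j,s^n.\label{leak}\end{equation}
\end{definition}

\begin{definition}
The pair $(R,L)$ is \emph{achievable} if, for every $\gamma>0$, there are codes with rates $R_0+\gamma,\dots,R_m+\gamma$ and $\Delta_L\to0$.
\end{definition}

Condition \eqref{leak} says that the maximal leakage \cite{IWK} is at most $nL$. At $L=0$ we have $\Delta_0\le\tv{P_{S^nJ}-Q^nP_J}\le2\Delta_0$, which is the criterion of \cite{SC13}. We write $L=\infty$ when \eqref{leak} is dropped, so that there is no eavesdropper and $\Delta_\infty=\tv{P_{S^n}-Q^n}$.

\section{Main Result}

Let $\F$ be the set of nonnegative $(R,L)$ for which some law
\begin{equation}P(s_0,u_1)\prod_{i=1}^{m-1}P(s_i,u_{i+1}|u_i)\;P(s_m|u_m)\label{chain}\end{equation}
has $S\sim Q$ and satisfies, for all $i\in[m]$,
\begin{equation}
R_i\ge I(S_0;U_i),\qquad R_0+R_i\ge I(S;U_i),\qquad R_0+L\ge I(S;U_1,\dots,U_m).\label{region}
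\end{equation}

\begin{theorem}\label{main}
Suppose that at most one of $R_1,\dots,R_m$ is smaller than $L$. Then $(R,L)$ is achievable if and only if $(R,L)\in\F$. More precisely:

(a) If $(R,L)\in\F$, the codes can be chosen so that $\Delta_L\to0$ exponentially and $P$ itself satisfies \eqref{leak}. In particular $I(S^n;J)\le nL$, and secrecy is perfect when $L=0$.

(b) If $(R,L)\notin\F$, there is $c>0$ such that every code with $n\ge1/c$ and rates $R_i+c$ has
\[\Delta_L\ge1-2^{-cn}.\]
Every such code also has $\tv{P_{S^n}-Q^n}\ge c$ or $I(S^n;J)\ge n(L+c)$.
\end{theorem}

\begin{theorem}\label{sharp}
Suppose that $R_1,\dots,R_m$ are positive and at least two of them are smaller than $L$. Then there is a target $Q$ for which $(0,R_1,\dots,R_m,L)\in\F$, although these rates are not achievable even with no eavesdropper.
\end{theorem}

\section{Observations and Examples}

For three nodes, Theorem \ref{main} covers $0\le L\le\max(R_1,R_2)$. At $L=0$, the choice $U_1=(U,V)$, $U_2=V$ gives the region of \cite[Theorem 1]{SC13}. By the last sentence of (b), measuring leakage by mutual information would give the same region.

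At $L=0$, it is optimal for the first node to choose every message \cite{SC13}. This stops being true with leakage. If $X$ is constant, $Y=Z$ is a fair bit, $R_0=R_1=0$ and $R_2=L=1$, then the middle node must create its own message. We will see that one such node is enough.

\subsection{Layered Distributions}

Fix $p\in[m]$ and write $V_i=(A_i,\dots,A_p)$. A law is \emph{$p$-layered} if it has the form
\begin{equation}
P(a_1,\dots,a_p)\,P(b|a_p)\,P(s_0|v_1)\prod_{i=1}^{p-1}P(s_i|v_i)\prod_{i=p}^mP(s_i|a_p,b).\label{layer}
\end{equation}

\begin{lemma}\label{equiv}
Under the hypothesis of Theorem \ref{main}, let $p$ be a link of smallest rate. Then $(R,L)\in\F$ if and only if some $p$-layered law with $S\sim Q$ satisfies
\begin{equation}
R_i\ge I(S_0;V_i)\ \ (i\le p),\qquad R_0+R_p\ge I(S;V_p),\qquad R_0+L\ge I(S;V_1,B).\label{lregion}
\end{equation}
\end{lemma}

\begin{proof}
Given \eqref{chain}, take $A_i=U_i$ for $i\le p$ and $B=(U_{p+1},\dots,U_m)$. This law is layered, and $I(S_0;V_i)=I(S_0;U_i)$.

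Given \eqref{layer}, take $U_i=V_i$ for $i\le p$ and $U_i=(A_p,B)$ for $i>p$. For $i>p$ we have $I(S_0;U_i)=I(S_0;V_p)\le R_p\le R_i$. For $i\ne p$ we have $I(S;U_i)\le R_0+L\le R_0+R_i$. The other inequalities are immediate.
\end{proof}

\subsection{Task Assignment}

We prove Theorem \ref{sharp} using the task assignment example of \cite{SC13} with six tasks, combined with shared variables that adjust the rates.

Let $i<j$ be two links with the smallest rates. Both rates are below $L$, so we can choose $a$ with
\[\max(0,R_i+R_j-L)<a<\min(R_i,R_j).\]
Choose $\theta>0$ so small that $h(\theta)\le a$ and that
\[b_1=R_i-a-\theta\log5,\qquad b_2=R_j-a-\theta\log5\]
are nonnegative. Let $F\sim\mathrm{Bern}(\theta)$, $N$, $N_1$, $N_2$ be independent, with $H(N)=a-h(\theta)$, $H(N_1)=b_1$ and $H(N_2)=b_2$. If $F=1$, let $(X',Y',Z')$ be a uniform triple of distinct elements of $[6]$. If $F=0$, let it be $(0,0,0)$. Nodes $i-1$, $i$ and $j$ have the actions
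\[X=(N,F,N_1,X'),\qquad Y=(N,F,N_1,N_2,Y'),\qquad Z=(N,F,N_2,Z').\]
All other actions are constant.

\emph{The rates lie in $\F$.} When $F=1$, split $[6]$ uniformly into three labelled pairs, and draw $X',Y',Z'$ independently from their own pairs. Let $U$ consist of $(N,F,N_1)$ and the pair of $X'$. Let $V$ consist of $(N,F,N_2)$ and the pair of $Z'$. Put $U_i=U$ and $U_{i+1}=\dots=U_j=V$, with the other auxiliaries constant. Then \eqref{chain} holds, and
\begin{align*}
I(S;U)&=a+b_1+\theta\log\tfrac{120}{24}=R_i,\qquad I(S;V)=a+b_2+\theta\log\tfrac{120}{24}=R_j,\\
I(S;U,V)&=a+b_1+b_2+\theta\log\tfrac{120}{8}<R_i+R_j-a<\min(L,R_i+R_j).
\end{align*}
Thus \eqref{region} holds with $R_0=0$. It would still hold if we added the constraint $R_0+R_i+R_j\ge I(S;U,V)$.

\emph{The rates are not achievable.} Suppose that they are. Take codes with $n\to\infty$, rates tending to these values, and $\tv{P_{S^n}-Q^n}\to0$. Put $G=(K,J_i)$, $G'=(K,J_j)$ and $T=(X,Z)$. As in Ozarow's argument for two descriptions \cite{Ozarow}, we use $H(G|T^n)+H(G'|T^n)\ge I(Y^n;G,G'|T^n)$ to get
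\[H(G)+H(G')\ge I(T^n;G)+I(T^n;G')+I(Y^n;G,G'|T^n).\]
Choose a time uniformly. Let $\lambda,\lambda',\lambda''$ be the conditional laws of $(X,Y,Z)$ at that time given $G$, given $G'$, and given $(G,G')$. These are random elements of a compact simplex, and their means tend to $Q$. The cascade structure gives
\[\lambda=\lambda_X\lambda_{YZ},\qquad\lambda'=\lambda'_{XY}\lambda'_Z,\qquad\lambda''=\lambda_X\lambda''_Y\lambda'_Z.\]
Pass to a subsequential weak limit of their joint law. The factorizations persist and the means equal $Q$. Subadditivity of entropy and \eqref{cont} give
\begin{equation}
R_i+R_j\ge H(X,Z)+H(X,Y,Z)-\E\big[H(\lambda_X)+H(\lambda_Z)+H(\lambda'_X)+H(\lambda'_Z)+H(\lambda''_Y)\big].\label{oz}
\end{equation}

In the limit, all three laws are almost surely supported in the support of $Q$. A component shared by two independent variables is constant. So $(N,F,N_1)$ is constant under $\lambda$, $(N,F,N_2)$ under $\lambda'$, and $(N,F,N_1,N_2)$ under $\lambda''$. The value of $F$ is the same under all three. By concavity, the remaining terms $H(\lambda_{N_2})$ and $H(\lambda'_{N_1})$ have means at most $b_2$ and $b_1$.

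The tasks contribute only when $F=1$. Let $\lambda_{X'}$ and $\lambda'_{Z'}$ then have supports of sizes $s$ and $t$. Independent tasks that are always distinct have disjoint supports. So the five task entropies sum to at most
\[\log\big[s(6-s)\,t(6-t)\,(6-s-t)\big]\le\log128.\]
Indeed, $\{s,t\}=\{1,1\},\{1,2\},\{1,3\},\{1,4\},\{2,2\},\{2,3\}$ give $100,120,90,40,128,72$. Now \eqref{oz} yields
\[R_i+R_j\ge2a+b_1+b_2+\theta\log\tfrac{30\cdot120}{128}=R_i+R_j+\theta\log\tfrac98,\]
a contradiction. \hfill$\square$

\section{Converse}

We change measure to the part of the code that behaves well, as in \cite{TW}. This perturbs the Markov chains. We restore them by revealing a few letters, a form of wringing \cite{Ahlswede}.

\subsection{Entropy Bounds}

Suppose that the conclusion of Theorem \ref{main}(b) fails for every $c$. Then there are codes with $n\to\infty$ and rates $R_i+o(1)$ such that either
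\begin{itemize}
\item[(A)] $\alpha=1-\Delta_L\ge2^{-o(n)}$, or
\item[(B)] $\tv{P_{S^n}-Q^n}\to0$ and $I(S^n;J)\le nL+o(n)$.
\end{itemize}
In both cases we find laws $\bar P$ of $(K,J,S^n)$, with time-averaged action marginal $\bar Q$, such that
\begin{gather}
D(\bar P\|P)=o(n),\qquad\bar Q\to Q,\qquad H_{\bar P}(S^n)\ge nH(Q)-o(n),\label{good}\\
I_{\bar P}(S^n;J)\le nL+o(n).\label{goodleak}
\end{gather}

In case (B), take $\bar P=P$ and use \eqref{cont}. In case (A), let $\Pi$ attain $\Delta_L$ and put
\[\bar P_{S^nJ}=\alpha^{-1}\min(P_{S^nJ},\Pi),\qquad\bar P_{K|S^nJ}=P_{K|S^nJ}.\]
Pointwise, $\alpha\bar P\le P$, $\alpha\bar P_{S^n}\le Q^n$ and $\alpha\bar P_{S^nJ}\le2^{nL}Q^n\mu$. The first bound gives $D(\bar P\|P)=o(n)$. The second gives $nD(\bar Q\|Q)\le D(\bar P_{S^n}\|Q^n)=o(n)$. Hence $\bar Q\to Q$ and
\[H_{\bar P}(S^n)=-n\sum_s\bar Q(s)\log Q(s)-D(\bar P_{S^n}\|Q^n)=nH(Q)-o(n).\]
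The third gives \eqref{goodleak}, since $I_{\bar P}(S^n;J)\le D(\bar P_{S^nJ}\|Q^n\mu)$.

\subsection{Single-Letter Rate Region}

\begin{lemma}\label{single}
Assume \eqref{good}, fix $p$, and put $G_i=(K,J_i,\dots,J_p)$. There is a $p$-layered law with $S\sim Q$ such that, along a subsequence and for all $i\le p$,
\begin{align*}
nI(S_0;V_i)&\le I_{\bar P}(S_0^n;G_i)+o(n),\\
nI(S;V_i)&\le I_{\bar P}(S^n;G_i)+o(n),\\
nI(S;V_1,B)&\le I_{\bar P}(S^n;K,J)+o(n).
\end{align*}
\end{lemma}

\begin{proof}
Work under $\bar P$, and write $S(t)$ for the actions at time $t$. Choose positive $\delta\to0$ with $D(\bar P\|P)\le n\delta$, and let $k=\lceil n\sqrt\delta\rceil=o(n)$. Independently of the code, draw a uniform permutation $\sigma$ of $[n]$ and a uniform $\tau\in[k]$. Define
\begin{gather*}
\Omega=\big(\tau,\sigma(1),\dots,\sigma(\tau),S(\sigma(1)),\dots,S(\sigma(\tau-1))\big),\qquad\tilde S=S(\sigma(\tau)),\\
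A_i=J_i\ \ (i<p),\qquad A_p=(K,J_p,\Omega),\qquad B=(J_{p+1},\dots,J_m).
\end{gather*}
Then $\tilde S\sim\bar Q$ and $V_i=(G_i,\Omega)$.

\emph{Step 1: approximate Markov chains.} Let $\N$ be a set of nodes, and let $G,G'$ be subcollections of $(K,J)$. Suppose that $S_\N^n-G-(S_{\N^c}^n,G')$ holds under $P$. For fixed $\sigma$, the chain rule and \eqref{markov} give
\[\sum_{\tau=1}^kI\big(S_\N(\sigma(\tau));S_{\N^c}^n,G'\,\big|\,G,S_\N(\sigma(1)),\dots,S_\N(\sigma(\tau-1))\big)\le n\delta.\]
Moving the earlier letters of $S_{\N^c}$ into the conditioning cannot increase a term. Averaging over $\sigma$ and $\tau$, we get
\[I(\tilde S_\N;\tilde S_{\N^c},G'|G,\Omega)\le\sqrt\delta.\]
With $V_0=V_1$, it follows that each of
\begin{gather*}
I(\tilde S_i;\tilde S_0,\dots,\tilde S_{i-1},V_1|V_i)\ \ (i<p),\qquad
I(\tilde S_i;\tilde S_p,\dots,\tilde S_{i-1}|A_p,B)\ \ (i\ge p),\\
I(\tilde S_p,\dots,\tilde S_m;\tilde S_0,\dots,\tilde S_{p-1},V_1|A_p)
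\end{gather*}
is at most $\sqrt\delta$.

\emph{Step 2: exact Markov chains.} Let $P^\circ$ be the law \eqref{layer} whose factors are the corresponding marginals and conditionals of $(V_1,B,\tilde S)$. By the chain rule and data processing, the divergence of the law of $(V_1,\tilde S)$ from $P^\circ_{V_1S}$ is at most the sum of the $m+2$ terms above. By Pinsker's inequality and \eqref{cont}, $P^\circ_S\to Q$ and
\[H^\circ(S_0|V_i)=H(\tilde S_0|V_i)+o(1),\qquad H^\circ(S|V_i)=H(\tilde S|V_i)+o(1).\]
Moreover,
\[H^\circ(S|V_1,B)=\sum_{i<p}H(\tilde S_i|V_i)+\sum_{i\ge p}H(\tilde S_i|A_p,B)\ge H(\tilde S|V_1,B).\]

\emph{Step 3: rates.} Given $\tau$ and the earlier positions, $\sigma(\tau)$ is uniform on the unrevealed positions. So for every subcollection $G$ of $(K,J)$, subadditivity gives
\[nH(\tilde S|G,\Omega)\ge H(S^n|G)-k\log|\s|,\]
and the same bound holds with $S_0$ in place of $S$. By \eqref{good}, we also have
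\[H(S_0^n)\ge H(S^n)-nH(\tilde S|\tilde S_0)\ge nH(Q_{S_0})-o(n).\]
Together with Step 2, these bounds give the inequalities of the lemma for $P^\circ$.

\emph{Step 4: cardinalities.} For $i=p,p-1,\dots,1$ and each value $v$ of $V_{i+1}$ (empty when $i=p$), reweight $P^\circ(a_i|v)$ and keep all other conditionals fixed. Given $v$, the following are linear in the weights: the law of $S$, the entropies $H(S_0|V_j)$ and $H(S|V_j)$ for $j\le i$, and $H(S|V_1,B)$. By Carath\'eodory's theorem, $|\s|+2m+1$ values of $A_i$ suffice to preserve them. Entropies given $V_j$ with $j>i$ are then unchanged as well.

Next, for each $a_p$, reweight $P^\circ(b|a_p)$ in the same way. Here we preserve the law of $(S_p,\dots,S_m)$ and its entropy given $B$. After relabelling, all alphabets are independent of $n$. A subsequential limit of the factors in \eqref{layer} is the required law.
\end{proof}

Under $P$, the key is independent of $S_0^n$, and $S_0^n-(K,J_i)-G_i$ holds. So \eqref{markov} gives, under $\bar P$,
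\begin{equation}
I(S_0^n;G_i)\le I(S_0^n;K)+H(J_i)+I(S_0^n;G_i|K,J_i)\le nR_i+o(n).\label{cut}
\end{equation}
Counting values and using \eqref{goodleak}, we also have
\[I(S^n;G_p)\le n(R_0+R_p)+o(n),\qquad I(S^n;K,J)\le n(R_0+L)+o(n).\]
Lemma \ref{single} now gives \eqref{lregion}. With $p$ a link of smallest rate, Lemma \ref{equiv} gives $(R,L)\in\F$. This proves Theorem \ref{main}(b).

\subsection{Comment on Converse}

The hypothesis on $L$ enters only through Lemma \ref{equiv}. Thus, for every $p$ and every $L$, the error tends to one exponentially outside the region \eqref{lregion}.

\section{Achievability}

\subsection{Soft Covering}

We need the superposition soft-covering lemma \cite{DCS,GA} for a tree of codebooks. We include the standard second-moment proof.

\begin{lemma}\label{soft}
Attach a variable $A_\ell$ to each vertex of a finite rooted tree, and let $\ell^-$ denote the proper ancestors of $\ell$. Consider a law $P(o)\prod_\ell P(a_\ell|o,a_{\ell^-})\,P(s|o,a)$. Give vertex $\ell$ an index $M_\ell$ with at least $2^{n\rho_\ell}$ values.

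Draw $O^n$ iid. Starting at the root, draw one codeword $A_\ell^n$ for each value of $(M_\ell,M_{\ell^-})$, independently and letter by letter, given $O^n$ and the ancestors' codewords. Let $\Gamma$ be the output law of the memoryless channel $P(s|o,a)$ when the indices are uniform. If
\[\rho_\T:=\sum_{\ell\in\T}\rho_\ell>I_\T:=I(S;A_\T|O)\]
for every subtree $\T$ containing the root, then $\E\tv{\Gamma-P^n_{S|O}(\cdot|O^n)}\to0$ exponentially.
\end{lemma}

\begin{proof}
Choose $\gamma>0$ smaller than every $\rho_\T-I_\T$. Call $(o^n,a^n,s^n)$ typical if
\[P^n(s^n|o^n,a_\T^n)\le2^{n(I_\T+\gamma)}P^n(s^n|o^n)\quad\text{for all }\T.\]
Write $\Gamma=\Gamma_1+\Gamma_2$, where $\Gamma_1$ collects the typical terms. The expected mass of $\Gamma_2$ is exponentially small by Chernoff's bound.

Fix $o^n$ and $s^n$. Two index vectors with different root indices give independent terms of $\Gamma_1(s^n)$. Otherwise, let $\T$ be the largest rooted subtree on which they agree. Given the codewords on $\T$, the two terms are independent. So their product has mean at most $2^{n(I_\T+\gamma)}P^n(s^n|o^n)^2$. At most a fraction $2^{-n\rho_\T}$ of all pairs agree on $\T$. Hence
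\[\mathrm{Var}\,\Gamma_1(s^n)\le P^n(s^n|o^n)^2\sum_\T2^{-n(\rho_\T-I_\T-\gamma)}.\]
Take square roots, sum over $s^n$, and use $\E[\Gamma|O^n]=P^n_{S|O}(\cdot|O^n)$.
\end{proof}

\subsection{Existence of Achievability Codes}

Take the layered law of Lemma \ref{equiv}, and put
\[x_i=I(S_0;V_i),\qquad t_i=I(S;V_i),\qquad d=I(S_p,\dots,S_m;B|A_p).\]
The sequences $x_i$, $t_i$ and $t_i-x_i=I(S;V_i|S_0)$ are nonincreasing. Given $A_p$, the collections $(V_1,S_0,\dots,S_{p-1})$ and $(B,S_p,\dots,S_m)$ are independent. Hence $I(S;V_i,B)=t_i+d$ for every $i\le p$.

\emph{The code.} Suppose that $r_0,r'\ge0$ and $r_1\ge\dots\ge r_p\ge r_{p+1}=0$ satisfy
\begin{equation}
r_i\ge x_i,\qquad r_0+r_i\ge t_i,\qquad r_0+r_i+r'\ge t_i+d\qquad(1\le i\le p).\label{alloc}
\end{equation}
Fix a small $\eta>0$. Use binary strings $K'$, $M_i$ and $M'$ of rates $r_0$, $r_i-r_{i+1}+\eta$ and $r'+\eta$, with lengths rounded up. Draw codewords
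\[A_i^n(K',M_i,\dots,M_p),\qquad B^n(K',M_p,M')\]
as in Lemma \ref{soft}, with $O$ constant. The root is $A_p$, with index $(K',M_p)$, and its two branches are $A_{p-1},\dots,A_1$ and $B$.

Let $\Gamma$ be the joint law in which the indices are uniform and the actions are drawn memorylessly from \eqref{layer}. By the last two conditions in \eqref{alloc}, $\E\tv{\Gamma_{S^n}-Q^n}$ is exponentially small. By the first condition, applied for each value of $K'$, so is $\E\|\Gamma_{S_0^nK'}-Q_{S_0}^nP_{K'}\|$. Fix a codebook for which both distances are exponentially small.

The string $K'$ is part of the key. Node 0 draws $(M_1,\dots,M_p)$ from $\Gamma(\cdot|S_0^n,K')$, as in \cite{DCS}. Link $i\le p$ carries $(M_i,\dots,M_p)$. Node $p$ draws $M'$ uniformly, and every later link carries $(M_p,M')$. Each node then knows the codewords it needs to draw its action. The induced law and $\Gamma$ differ only in the marginal of $(S_0^n,K')$. So $\tv{P_{S^n}-Q^n}$ is exponentially small.

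\emph{The pad.} Leave at most $nL$ of the bits of $(M_1,\dots,M_p,M')$ in the clear, and encrypt the rest with a one-time pad from the key. An encrypted bit is forwarded unchanged, so $J$ is a function of a single ciphertext. The encrypted bits are uniform and independent of $S^n$ and of the clear bits. Hence $P$ satisfies \eqref{leak}, with $\mu$ the image of the uniform law on ciphertexts. Taking $\Pi=Q^nP_{J|S^n}$ shows that $\Delta_L\le\tv{P_{S^n}-Q^n}$.

Up to $O(\eta)$, the key rate is $r_0+(r_1+r'-L)^+$. The link rates are $r_i$ for $i\le p$ and $r_p+r'$ for $i>p$.

\emph{Choice of rates when $L\ge x_1$.} Take
\[r_0=R_0,\qquad r_i=\max(x_i,t_i-R_0),\qquad r'=(t_1+d-R_0-r_1)^+.\]
Since $r_i-t_i\ge r_1-t_1$, all of \eqref{alloc} holds. By \eqref{lregion},
\[r_1+r'=\max(x_1,t_1+d-R_0)\le L,\qquad r_p\le R_p.\]
So the key rate is $R_0$, link $p$ is within its rate, and every other link carries at most $L\le R_i$.

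\emph{Choice of rates when $L<x_1$.} Take $r_0=R_0+L-x_1$, $r_i=x_i$ and $r'=0$. Then
\[r_0\ge t_1+d-x_1\ge t_i+d-x_i\ge0,\]
which gives \eqref{alloc}. The key rate is again $R_0$. Links $i\le p$ carry $x_i\le R_i$, and later links carry $x_p\le R_p\le R_i$. Letting $\eta$ be small proves Theorem \ref{main}(a).

\subsection{Comment on Achievability}

For $p=m$ this is the superposition structure of \cite{SC13,VKB}, with a partial pad. The branch $B$ uses the spare capacity after the slowest link. With two slow links, the two messages may have to overlap without either containing the other, and this code no longer suffices.

\section{Extensions}

\subsection{No Secrecy on the First Link}

Suppose that the eavesdropper sees only $J'=(J_2,\dots,J_m)$, so that $J'$ replaces $J$ in the definition of $\Delta_L$. The next result places no restriction on the rates.

\begin{theorem}\label{hidden}
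Let $0\le L\le I(S_0;S_2,\dots,S_m)$. Then $(R,L)$ is achievable if and only if some $m$-layered law with $S\sim Q$ satisfies
\begin{gather*}
R_i\ge I(S_0;V_i)\ \ (i\in[m]),\qquad R_0+L\ge I(S;V_2),\\
R_0+R_1+L\ge I(S;V_1)+I(S_0;V_2).
\end{gather*}
Outside this region, the error tends to one exponentially.
\end{theorem}

For $m=2$ and $L=0$ this is the inner bound of \cite[Theorem 2]{SC16}. The outer bound there lacks the term $I(S_0;V_2)$.

\begin{proof}
For the converse, build $\bar P$ as in Section V-A with $J'$ in place of $J$, keeping the conditional law of $(K,J_1)$ given $(S^n,J')$. Then \eqref{good} holds and $I(S^n;J')\le nL+o(n)$. Take $p=m$. We still have \eqref{cut}, and also $I(S^n;G_2)\le n(R_0+L)+o(n)$. By \eqref{markov},
\[I(S_0^n;G_2)\le I(S_0^n;K)+I(J_1;J'|K)+I(S_0^n;J'|K,J_1)\le I(J_1;J'|K)+o(n).\]
Therefore
\begin{align*}
n(R_0+R_1)+o(n)&\ge H(K,J_1|J')+I(K,J_1;J')\\
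&\ge I(S^n;K,J_1|J')+I(J_1;J'|K)\\
&\ge I(S^n;G_1)-nL+I(S_0^n;G_2)-o(n).
\end{align*}
Lemma \ref{single} gives the three inequalities.

For achievability, take $B$ constant and note that $x_2\ge I(S_0;S_2,\dots,S_m)\ge L$. Use the code of Section VI-B with
\[r_0=R_0+L-x_2,\qquad r_1=R_1,\qquad r_i=x_i\ \ (i\ge2),\qquad r'=0.\]
Then $r_0+r_1\ge t_1$, and $r_0\ge t_2-x_2\ge t_i-x_i\ge0$ for $i\ge2$. So \eqref{alloc} holds. Only $(M_2,\dots,M_m)$ is seen, and padding all but $nL$ of its bits brings the key rate to $R_0$.
\end{proof}

\subsection{No Eavesdropper}

Let $m=2$, $R_0=0$ and $L=\infty$. The end of \cite{SC13} suggests adding a variable generated at the middle node. A general way to do so has the form of the Zhang--Berger region \cite{ZB} and of the broadcast coordination bound in \cite{coord}. Let $\I(Q)$ be the closure of the set of $(R_1,R_2)$ with
\begin{gather*}
R_1\ge I(S;W,U),\qquad R_2\ge I(S;W,V),\\
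R_1+R_2\ge I(S;W,U)+I(S;W)+I(U,S;V|W)
\end{gather*}
for some $(W,U,V)$ such that $X-(W,U)-(V,Y,Z)$ and $(U,X,Y)-(W,V)-Z$. The sum bound equals $I(S;W,U)+I(S;W,V)+I(U;V|S,W)$, so the definition is symmetric. Taking $V$ constant gives the inner bound of \cite[Section VII]{SC13} at $R_0=0$.

\begin{lemma}\label{inner}
For every $k$, all pairs in $\frac1k\I(Q^k)$ are achievable.
\end{lemma}

\begin{proof}
By grouping letters, it suffices to treat $k=1$. Draw codewords $W^n(M_0)$. Given each of them, draw independent codebooks $U^n(M_0,M_1)$ and $V^n(M_0,M_2)$. Let the rates of $M_0,M_1,M_2$ slightly exceed $I(S;W)$, $I(S;U|W)$ and $I(U,S;V|W)$. Put $J_1=(M_0,M_1)$ and $J_2=(M_0,M_2)$. For now, let $J_1$ be uniform and draw $X^n$ from $P^n_{X|WU}$.

Given $M_0$, let $\Gamma$ be the law of $(M_2,U^n,Y^n,Z^n)$ obtained from a uniform $M_2$ and the channel $P^n_{UYZ|WV}$. By Lemma \ref{soft} with $O=W$, its action and $U^n$ marginal is close to $P^n_{UYZ|W}$ on average. The middle node draws $M_2$ from $\Gamma(\cdot|U^n)$, using the codeword it received, and draws $Y^n$ from $P^n_{Y|WUV}$. The last node draws $Z^n$ from $P^n_{Z|WV}$.

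Given $W^n$, the received codeword has law $P^n_{U|W}$ and is independent of the $V$-codebook. So the conditional law of $(Y^n,Z^n)$ is within $o(1)$ of $P^n_{YZ|WU}$ on average. Lemma \ref{soft} for the layers $W,U$ now shows that $S^n$ is close to $Q^n$ for some codebook.

The resulting law satisfies $X^n-J_1-(Y^n,J_2,Z^n)$ and $(X^n,J_1,Y^n)-J_2-Z^n$. Any law with these chains becomes a code when its $X^n$ marginal is replaced by $Q_X^n$, and the error at most doubles. This achieves the corner
\begin{equation}\big(I(S;W,U),\ I(S;W)+I(U,S;V|W)\big).\label{corner}\end{equation}
The two chains are symmetric under reversal, so the other corner is achievable too. Time sharing gives the rest.
\end{proof}

\begin{theorem}\label{zb}
For every integer $k\ge1$ and every $\kappa>0$, there are a target $Q$ on ternary alphabets and a rate $r>0$ with the following properties. The pair $(r,\kappa r)$ is achievable, but every $(r,R_2)\in\frac1k\I(Q^k)$ has $R_2\ge r$.
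\end{theorem}

\begin{proof}
Let $\epsilon>0$ be small, and put $r=h(\epsilon)/k$ and $\beta=\sqrt{1-r}$. As $\epsilon\to0$, both $r/\epsilon$ and $\epsilon/r^2$ tend to infinity. In particular we may assume $r>2\epsilon$, so that $\beta<1-\epsilon$.

Let $B$ be a fair bit. Obtain $X,Y,Z\in\{0,1,*\}$ by erasing $B$ independently with probabilities $\beta$, $\beta/(1-\epsilon)$ and $1-\epsilon$. Call this channel $\Lambda$. Then $Y$ and $Z$ are both erased with probability $\beta$, and $S$ reveals $B$ with probability $r$.

\emph{Step 1: a repetition code.} Take blocks of $\ell=\lceil\epsilon/r^2\rceil$ letters. Let
\[W=(B_t\oplus B_1)_{t\le\ell},\qquad U=B_1,\qquad V=(E,EB_1),\]
where $E$ indicates that some $Z_t$ is not erased. Both Markov chains hold, and $I(S^\ell;W,U)=\ell r$. Moreover,
\begin{align*}
I(S^\ell;W)&=\ell r-\big(1-(1-r)^\ell\big)\le\ell^2r^2/2,\\
I(U,S^\ell;V|W)&\le H(V)\le\ell\epsilon\log\frac{2e}{\ell\epsilon},
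\end{align*}
since $\Pr(E=1)\le\ell\epsilon\le1/2$. By \eqref{corner}, we achieve $R_1=r$ with
\[R_2\le\epsilon\big(4+2\log(r/\epsilon)\big).\]
This is below $\kappa r$ for small $\epsilon$.

\emph{Step 2: a bound on common information.} Let $B\sim\mathrm{Bern}(q)$ for any $q$, and put $a=q(1-\epsilon)+(1-q)\epsilon$. Give weight $a$ to $(b,z)=(0,0),(1,*)$ and weight $1-a$ to $(1,1),(0,*)$. If $B-V-Z$, each conditional law given $V$ is supported in one of
\[\{0\}\times\{0,*\},\qquad\{1\}\times\{1,*\},\qquad\{0,1\}\times\{*\}.\]
Each set has weight one, so Gibbs' inequality gives $H(B,Z|V)\le h(a)$.

Mrs.\ Gerber's lemma \cite{WZ} says that $h(a)$ is a convex function of $h(q)$. It equals $h(\epsilon)$ at $h(q)=0$ and $1$ at $h(q)=1$, so $h(a)\le h(\epsilon)+(1-h(\epsilon))h(q)$. Hence
\[C(B;Z)\ge h(q)+h(\epsilon)-h(a)\ge h(\epsilon)h(q).\]
Now send any random $B^k\in\{0,1\}^k$ through $\Lambda^k$. We obtain
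\begin{equation}
C(B^k;Z^k)\ge\max_tC(B_t;Z_t)\ge h(\epsilon)\max_tH(B_t)\ge r\sum_tH(B_t)\ge I(B^k;S^k).\label{ci}
\end{equation}

\emph{Step 3: the first link must describe $B^k$.} Let $w(s)=w_X(x)w_{YZ}(y,z)$ be the probability of the erasure pattern of $s$. Consider a rectangle $\mathcal A\times\mathcal B$ in the support of $Q$, where $\mathcal A$ is a set of $x$'s and $\mathcal B$ is a set of pairs $(y,z)$. If $\mathcal A=\{*\}$ or $\mathcal B=\{(*,*)\}$, its weight is at most $\beta(2-\beta)<1$. Otherwise it lies in the support of some $\Lambda(\cdot|b)$, which has weight one.

For a product law $P=P_{X^k}P_{Y^kZ^k}$ supported in the support of $Q^k$, put
\[\Psi(P)=H(P)+\E_P\sum_t\log w(S(t)).\]
By Gibbs' inequality, $\Psi(P)$ is at most the logarithm of the weight of the support of $P$. That support lies in the product of its $k$ coordinate projections, which are rectangles as above. So $\Psi(P)\le0$, with equality only when $P=\Lambda^k(\cdot|b^k)$ for some $b^k$.

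Suppose that $(kr,R)\in\I(Q^k)$, and take a sequence of triples $(W,U,V)$ with rate pairs tending to $(kr,R)$. With $G=(W,U)$,
\[I(S^k;G)=kr-\E\,\Psi(P_{S^k|G})\ge kr,\]
so $\E\,\Psi(P_{S^k|G})\to0$. Let $\hat B$ be the string $b^k$, a function of $G$, for which $\Lambda^k(\cdot|b^k)$ is nearest to $P_{S^k|G}$. Since $\Psi$ is continuous on a compact set, $\E\|P_{S^k|G}-\Lambda^k(\cdot|\hat B)\|\to0$. By convexity,
\begin{equation}\E\big\|P_{\hat BS^k|W}-P_{\hat B|W}\Lambda^k\big\|\to0.\label{near}\end{equation}

\emph{Step 4: the second link.} For a law of $(\hat B,S^k)$, put $\Phi=C(\hat B;Z^k)-H(S^k)$. Since $\hat B-(W,V)-Z^k$, the sum bound gives
\begin{align*}
kr+R+o(1)&\ge kr+I(S^k;W)+I(\hat B,Z^k;V|W)\\
&\ge kr+H(Q^k)+\E\,\Phi(P_{\hat BS^k|W}).
\end{align*}
On the compact set of laws of the form $P_{\hat B}\Lambda^k$, \eqref{ci} gives
\[\Phi\ge-H(S^k|\hat B)=kr-H(Q^k).\]
The function $\Phi$ is bounded and lower semicontinuous. So \eqref{near} yields $R\ge kr$.
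\end{proof}

Theorems \ref{sharp} and \ref{zb} do not exclude every single-letter formula. The region with two links slower than $L$ remains unknown, as does the region when only the first link is observed \cite[Theorem 3]{SC16}.

\end{document}
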